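# Arrow-Debreu Equilibria in Polynomial Time for Markets with Bounded Curvature and Diversified Demand

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a randomized fully polynomial-time approximation scheme for Arrow-Debreu equilibria in exchange markets with additively separable concave utilities, under two conditions. Relative risk aversion lies between two positive constants, and at some reference prices every trader buys the goods in proportions within a constant factor of total supply. The endowments and the numbers of goods and traders are arbitrary, and the equilibria may form a disconnected set. For CES utilities of this kind we obtain a deterministic algorithm that is polynomial in the input size and $\log(1/\epsilon)$. Both results rest on a theorem that does not need separability: the equilibria of a well-conditioned market in a bounded price range form a set whose dimension is bounded independently of the size of the market, and all of them can be approximated in polynomial time. The separable problem is PPAD-hard if either condition is dropped.

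## 1 Introduction

In an exchange market, $m$ traders own shares of $n$ divisible goods. At given prices, each trader sells what she owns and buys the best bundle she can afford. The prices are an equilibrium if demand equals supply. Arrow and Debreu [AD54] proved under mild hypotheses that such prices exist. Their proof uses a fixed point theorem and gives no efficient way to find them.

Vazirani [Vaz07] asked for a polynomial-time algorithm for additively separable concave utilities. Chen, Dai, Du and Teng [CDDT09] showed that the problem is PPAD-complete for piecewise-linear functions with two segments. Smoothness alone does not help: Chen, Paparas and Yannakakis [CPY17] proved PPAD-completeness for CES utilities with any fixed elasticity of substitution below $1/2$.

The main polynomial-time algorithms fall into two groups. Some need a property, such as gross substitutability, that gives the equilibria a convex description. The others need a constant number of goods or traders. Neither group covers a large market in which goods are complements and there are several isolated equilibria.

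The hard markets of [CDDT09] and [CPY17] are highly specialized, in that every trader wants only a constant number of goods. We ask whether the hardness survives when traders have smooth preferences and spread their spending widely.

### 1.1 Our Contribution

We show that it does not. Call a separable market $(\Gamma,K)$-*regular* if all coefficients of relative risk aversion lie in $[1/\Gamma,\Gamma]$ and, at some reference prices, no trader's share of one good exceeds $K$ times her share of another. For all fixed $\Gamma$ and $K$, we prove the following.

1. An $\epsilon$-approximate equilibrium can be found in expected time $O(mn\,\epsilon^{-d})$, where $d$ depends only on $\Gamma$ and $K$ (Theorem 2). We use the notion of approximation of [CDDT09]: bundles are exactly optimal and every good clears to within $\epsilon$.
2. For CES utilities, deterministic time polynomial in the input size and $\log(1/\epsilon)$ suffices (Theorem 3). Elasticities may differ between traders and may be far below $1/2$.
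3. Separability is not what drives the algorithm. Under a matrix form of the curvature bound, we approximate every equilibrium in a bounded price range. These equilibria can be covered by $\epsilon^{-d}$ balls of radius $\epsilon$ (Theorem 1).

We do not assume that $\Gamma$ or $K$ is close to $1$, and we assume nothing about who owns what. The class contains Gjerstad's market with three isolated equilibria [Gje96]. It also contains the standard model of risk sharing, with any number of states, when risk aversion, aggregate risk and disagreement about probabilities are bounded. To our knowledge, no polynomial-time algorithm was known for these markets.

The covering bound also limits what equilibrium sets can look like. Without restrictions on preferences, every nonempty compact set of positive normalized prices is the equilibrium set of some market [Mas77]. In our markets that set has dimension at most $d$, however many goods there are.

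The algorithm rests on three observations. First, if we knew each trader's marginal utility of income, the prices would solve a strongly monotone system, which is easy to solve. Second, these $m$ unknown numbers enter the system only through an average of bounded vectors. A constant number of sampled traders estimates that average, and we can afford to guess their marginal utilities. Third, if we estimate only the *change* of the average from a current point, the sampling error is proportional to our distance from an equilibrium. One round therefore halves that distance with constant probability, and $\log(1/\epsilon)$ rounds all succeed with probability $\epsilon^{O(1)}$.

The exponent $d$ is very large, so these are results about complexity and not practical algorithms. They do not cover piecewise-linear utilities. Some restrictions of this kind are unavoidable. The markets of [CPY17] are hard with fixed elasticity and no bound on $K$. We show that the problem is also PPAD-hard with $K=2$ and no bound on $\Gamma$ (Theorem 4).

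### 1.2 Related Work

#### 1.2.1 Algorithms for Market Equilibria

Convex methods solve linear markets [Jai07], markets with weak gross substitutes [CPV05], and CES markets with elasticity at least $1/2$ [CMPV05]. Goktas, Chura, Guneri and Greenwald [GCGG25] analyze price adjustment under a Minty-type stability condition. Algorithms for a constant number of goods or traders appear in [DK08, GTV22].

Vives [Viv87] showed that bounded curvature and many goods make a consumer's income effects on each good small. Wang [Wan26] obtains uniqueness and stability with many commodities under a condition on how preferences differ across traders. The preprint [HE26] gives a contraction for CES markets with limited heterogeneity. These last two conditions force a unique equilibrium, and ours do not.

Our methods have several sources. Parametrizing equilibria by marginal utilities of income is due to Negishi [Neg60]. Sampling and guessing is the method of Arora, Karger and Karpinski [AKK99] for dense instances. For games, sampling gives approximation schemes when strategies are spread out [DP09, DGHS24], but those schemes are not fully polynomial. Estimating a difference from an anchor point is the variance reduction of Johnson and Zhang [JZ13]. Bounding dimension by repeated covering goes back to Mallet-Paret [Mal76]. Section 6 is a Lyapunov–Schmidt reduction, and a similar separation of a few large eigenvalues was used for Ising models in [KLR22].

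#### 1.2.2 The Complexity of Equilibrium Problems

The hardness result of [CDDT09] extends to Fisher markets [CT09, VY11] and to constant error [Rub18, DFHM24]. Goldberg, Hollender and Tyrovolas [GHT26] recently proved hardness for every clearing error below $1/3$. Leontief markets are hard by a reduction from two-player games [CSVY06, HT07], and Theorem 4 adapts that reduction.

## 2 Preliminaries

### 2.1 Markets with Regular Separable Utilities

Trader $i\in[m]$ has a nonzero endowment $w_i\in\mathbb R^n_+$ and a concave utility $u_i$, which may equal $-\infty$ on the boundary of the orthant. We choose units so that $\sum_i w_{ij}=1$ for every good $j$. At prices $p$, trader $i$ maximizes $u_i(x)$ subject to $p\cdot x\le p\cdot w_i$.

**Definition 1 (Approximate Equilibrium).** A price vector is an *$\epsilon$-approximate equilibrium* if there are optimal bundles $x_i$ with $|\sum_i x_{ij}-1|\le\epsilon$ for every $j$. It is an *equilibrium* if this holds with $\epsilon=0$.

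**Definition 2 (Regular Markets).** Let $\Gamma,K\ge1$. A market is *$(\Gamma,K)$-regular* if $u_i(x)=\sum_j r_{ij}(x_j)$, where each $r_{ij}$ is $C^2$ on $(0,\infty)$ with $r'_{ij}>0$, and:

1. $1/\Gamma\le -t\,r''_{ij}(t)/r'_{ij}(t)\le\Gamma$ for all $i,j$ and $t>0$;
2. there is a positive price vector $\pi$ at which, for every trader and every positive income, the optimal bundle satisfies $x_j\le Kx_k$ for all $j,k$.

A *CES market* has $r'_{ij}(t)=a_{ij}t^{-1/\sigma_i}$ with $a_{ij},\sigma_i>0$. It is regular if $\sigma_i\in[1/\Gamma,\Gamma]$ and $(a_{ij}/\pi_j)^{\sigma_i}\le K(a_{ik}/\pi_k)^{\sigma_i}$ for all $i,j,k$.

For risk sharing, let goods be states with aggregate endowments $e_j$, and let $u_i(x)=\sum_j\theta_{ij}v_i(e_jx_j)$. Suppose that the $v_i$ satisfy condition 1, that the $e_j$ are within a factor $E$ of each other, and that $\theta_{ij}/\theta_j\in[1,L]$ for some weights $\theta_j$. The first-order conditions at $\pi_j=\theta_je_j$ then give condition 2 with $K=EL^\Gamma$.

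### 2.2 Well-Conditioned Markets

Fix positive *reference prices* $\pi$ with $\sum_j\pi_j=1$. We write prices as $p_j=\pi_jq_j$ and work with $q$ in the box $Q=[1,R]^n$. Define

$$\langle a,b\rangle=\sum_j\pi_ja_jb_j,\qquad \|a\|^2=\langle a,a\rangle,\qquad \omega_i=\langle\mathbf 1,w_i\rangle .$$

A bundle $x$ costs $\langle q,x\rangle$. The wealth shares $\omega_i$ are positive and sum to $1$. For $y\in\mathbb R^m$ we write $\|y\|_\omega^2=\sum_i\omega_iy_i^2$.

**Definition 3 (Conditioned Markets).** Suppose that $u_i$ depends only on the goods in a set $S_i$, and is $C^2$ with positive partial derivatives on the positive orthant of $\mathbb R^{S_i}$. The market is *$(\Gamma,K,R)$-conditioned* if, for every $i$, every $q\in Q$ and every positive income, there is an optimal bundle $x$ in that orthant, and:

1. *Curvature:* $\Gamma^{-1}D\preceq-\nabla^2u_i(x)\preceq\Gamma D$, where $D=\mathrm{diag}(\partial_ju_i(x)/x_j)_{j\in S_i}$.
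2. *Balance:* $x_j\le Kx_k$ for all $j,k\in S_i$.
3. *Density:* $\sum_{j\in S_i}\pi_j\ge1/K$ for every $i$, and $\sum_{i:\,j\in S_i}\omega_i\ge1/K$ for every $j$.

Here utilities need not be separable, and a trader may ignore most goods. Optimal bundles are unique by concavity and condition 1. We write $X(q)$ for total demand.

The next lemma is proved in Appendix A. Its last part shows that $\pi$ need not be given for a regular market.

**Lemma 1.** *Let $R=K^\Gamma$. A $(\Gamma,K)$-regular market is $(\Gamma,K^{1+\Gamma^2},R)$-conditioned, with every $S_i=[n]$. It has an equilibrium, and every equilibrium has a positive multiple in $Q$. It is also $(\Gamma,K^{1+\Gamma^2})$-regular with reference prices proportional to $\nabla u_1(\mathbf 1)$.*

### 2.3 The Computational Problem

In Theorems 1 and 2, an oracle takes a trader, prices and an income, and returns the optimal bundle and the marginal utility of income. We count oracle calls and arithmetic operations. For separable utilities the oracle can be evaluated to any precision by bisection, using the functions $r'_{ij}$. Theorems 3 and 4 are in the Turing model, with rational input in binary.

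**Theorem 1 (Main).** *For all $\Gamma,K,R\ge1$ there is a constant $d$ with the following property. Given a $(\Gamma,K,R)$-conditioned market, its reference prices and $\epsilon\in(0,1/2]$, a randomized algorithm outputs in time $O(mn\,\epsilon^{-d})$ a list of points $q\in Q$ with $\|X(q)-\mathbf 1\|\le\epsilon$. With probability at least $3/4$, every equilibrium in $Q$ is within distance $\epsilon$ of a listed point.*

*Moreover, the equilibria in $Q$ can be covered by $\epsilon^{-d}$ balls of radius $\epsilon$. For fixed $\Gamma$, the constant $d$ is polynomial in $K$ and $R$.*

Theorem 1 does not assert that $Q$ contains an equilibrium, and its error is a value-weighted mean square. Since $|X_j-1|\le\|X-\mathbf 1\|/\sqrt{\pi_j}$, it also gives the error of Definition 1 in polynomial time when $\min_j\pi_j\ge1/\mathrm{poly}(n)$. For regular markets neither qualification is needed.

**Theorem 2.** *For all $\Gamma,K\ge1$ there is a constant $d$ such that, for $\epsilon\in(0,1/2]$, an $\epsilon$-approximate equilibrium of a $(\Gamma,K)$-regular market can be found in expected time $O(mn\,\epsilon^{-d})$.*

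**Theorem 3.** *For fixed $\Gamma$ and $K$, an $\epsilon$-approximate equilibrium of a $(\Gamma,K)$-regular CES market can be found in deterministic time polynomial in the input size and $\log(1/\epsilon)$.*

**Theorem 4.** *It is PPAD-hard to find an $\epsilon$-approximate equilibrium of a $(\Gamma,2)$-regular CES market, even when $\Gamma$ and $1/\epsilon$ are bounded by polynomials in $n$.*

## 3 Demand at a Fixed Marginal Utility of Income

Fix a $(\Gamma,K,R)$-conditioned market. Let $\lambda_i^0$ be the marginal utility of income of trader $i$ at $q=\mathbf 1$ with income $\omega_i$. For $q\in Q$ and $y\in\mathbb R$, let $\omega_if_i(q,y)$ be the bundle $x$, supported on $S_i$, that satisfies

$$\partial_ju_i(x)=\lambda_i^0e^y\pi_jq_j\qquad(j\in S_i).$$

Let $y_i(q)$ be the value of $y$ at which this bundle costs exactly her income:

$$\langle q,f_i(q,y_i(q))\rangle=\langle q,w_i\rangle/\omega_i. \tag{1}$$

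Then $X(q)=\sum_i\omega_if_i(q,y_i(q))$. Set

$$Y=3\Gamma^2\ln R,\qquad \Lambda_0=K^2R^{13\Gamma^3},\qquad \Lambda=\lceil3\Gamma^2KR\Lambda_0^2\rceil .$$

Call a map $G:Q\to\mathbb R^n$ *$\mu$-decreasing* if $\langle G(q)-G(q'),q-q'\rangle\le-\mu\|q-q'\|^2$ for all $q,q'\in Q$.

**Property 1.** *The functions $f_i$ and $y_i$ are well defined, and $|y_i(q)|\le Y$. For $q,q'\in Q$ and $y,y',y_1,\dots,y_m\in[-Y,Y]$:*

1. *$1/\Lambda_0\le f_{ij}(q,y)\le\Lambda_0$ for all $j\in S_i$.*
2. *$\|f_i(q,y)-f_i(q',y')\|\le\Lambda(\|q-q'\|+|y-y'|)$.*
3. *Each $f_i(\cdot,y)$ is $0$-decreasing, and $\sum_i\omega_if_i(\cdot,y_i)$ is $(1/\Lambda)$-decreasing.*
4. *$\|y(q)-y(q')\|_\omega\le\Lambda\|q-q'\|$ and $\|y(q)-y(q')\|_\infty\le\Lambda\|q-q'\|_\infty$.*

*Proof.* Fix $i$, restrict all vectors to $S_i$, and write $H=-\nabla^2u_i(x)$. At an optimal bundle with income $b$ we have $\nabla u_i(x)=\lambda p$. Hence $D^{-1}=\mathrm{diag}(x_j/(\lambda p_j))$ and $\Gamma^{-1}D^{-1}\preceq H^{-1}\preceq\Gamma D^{-1}$.

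For fixed $p$, the implicit function theorem gives $db/d\lambda=-p^TH^{-1}p$. Since $p^TD^{-1}p=b/\lambda$,

$$1/\Gamma\le-\,d\ln b/d\ln\lambda\le\Gamma. \tag{2}$$

So $\lambda$ takes every positive value exactly once as $b$ ranges over $(0,\infty)$. Thus $f_i$ and $y_i$ are well defined, and the bundle is a $C^1$ function of $v=\lambda p$ with derivative $-H^{-1}$.

*Size of the bundle.* Move $v$ along a path with $dv_j/dt=\ell_jv_j$. Then

$$\frac d{dt}(v\cdot x)=\sum_jv_jx_j\ell_j-v^TH^{-1}(v_j\ell_j)_j .$$

The first term has absolute value at most $(v\cdot x)\|\ell\|_\infty$. By Cauchy–Schwarz for the form $H^{-1}$, the second has absolute value at most $\Gamma(v\cdot x)\|\ell\|_\infty$. Apply this to the path $v_j(t)=\lambda_i^0e^{ty}\pi_jq_j^t$ for $t\in[0,1]$. Since $\langle\mathbf 1,f_i(\mathbf 1,0)\rangle=1$, we obtain

$$\big|\ln\langle q,f_i(q,y)\rangle\big|\le2\Gamma(|y|+\ln R)+|y|. \tag{3}$$

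The right side of (1) lies in $[1,R]$. So (3) at $y=0$ and (2) give $|y_i(q)|\le\Gamma(2\Gamma+1)\ln R\le Y$.

For $|y|\le Y$, the bound in (3) is at most $12\Gamma^3\ln R$. The largest coordinate of $f_i$ is at least $\langle q,f_i\rangle/R$. By density, the smallest coordinate in $S_i$ is at most $K\langle q,f_i\rangle$. Balance now gives part 1.

*Derivatives.* Let $A_i=-\partial f_i/\partial q$. Then $\partial f_i/\partial y=-A_iq$, and

$$\langle h',A_ih\rangle=\frac{\lambda}{\omega_i}\,(\pi_jh'_j)_j^T\,H^{-1}(\pi_jh_j)_j .$$

So $A_i$ is self-adjoint, and $\langle h,A_ih\rangle$ is within a factor $\Gamma$ of $\sum_{j\in S_i}\pi_jh_j^2f_{ij}/q_j$. In particular $0\preceq A_i\preceq\Gamma\Lambda_0I$, and density gives

$$\sum_i\omega_i\langle h,A_ih\rangle\ge\frac{\|h\|^2}{\Gamma KR\Lambda_0}.$$

Integrating along segments proves parts 2 and 3.

*Income effects.* Differentiating (1) in a direction $h$ gives

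$$dy_i=\frac{\langle h,f_i\rangle-\langle q,A_ih\rangle-\langle h,w_i\rangle/\omega_i}{\langle q,A_iq\rangle}.$$

The denominator is at least $\langle q,f_i\rangle/\Gamma\ge1/(\Gamma\Lambda_0)$. The first two terms of the numerator are together at most $2\Gamma R\Lambda_0\|h\|$ in absolute value. The third is an average of the $h_j$ with weights $\pi_jw_{ij}/\omega_i$, so it is at most $\|h\|_\infty$ in absolute value. Jensen's inequality also gives

$$\sum_i\omega_i\Big(\frac{\langle h,w_i\rangle}{\omega_i}\Big)^2\le\sum_i\sum_j\pi_jw_{ij}h_j^2=\|h\|^2. \tag{4}$$

Integrating along the segment from $q$ to $q'$ proves part 4. ∎

Inequality (4) is the reason why endowments can be arbitrary. One trader's wealth may be very sensitive to one price, but the mean square of this sensitivity is bounded. Parts 2 and 4 imply

$$\|X(q)-X(q')\|\le2\Lambda^2\|q-q'\|. \tag{5}$$

## 4 The Algorithm

Call $q\in Q$ a *rest point* of $G$ if $\langle G(q),q'-q\rangle\le0$ for all $q'\in Q$. Suppose $G$ is $\mu$-decreasing with $\mu>0$ and is $L$-Lipschitz. Let $\Pi$ clip each coordinate to $[1,R]$. Then $q\mapsto\Pi(q+\mu L^{-2}G(q))$ contracts distances by a factor $\sqrt{1-\mu^2/L^2}$, and its fixed point is the unique rest point of $G$. So the rest point can be computed by iteration.

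### 4.1 One Round

Let $s=2^{18}\Lambda^6$ and $\eta=1/(8\Lambda)$. A round takes a point $q^0\in Q$ and a radius $\delta>0$, and proceeds as follows.

1. Compute $y^0=y(q^0)$ and $X(q^0)$.
2. Draw traders $i_1,\dots,i_s$ independently from the distribution $\omega$.
3. For each $t\in[s]$, draw an independent uniform integer $k_t\in[-s/4,s/4]$. Let $\hat y_t$ be $y^0_{i_t}+k_t\delta/(64\Lambda^2)$, clipped to $[-Y,Y]$.
4. Return a point of $Q$ within distance $\delta/8$ of the rest point of

$$G(q)=X(q^0)-\mathbf 1-\eta(q-q^0)+\frac1s\sum_{t=1}^s\Big(f_{i_t}(q,\hat y_t)-f_{i_t}(q^0,y^0_{i_t})\Big).$$

By Property 1, $G$ is $\eta$-decreasing and $(\Lambda+1)$-Lipschitz. Step 4 therefore takes $O(\log(2R/\delta))$ iterations. The values of $f_i$ are obtained by bisection on the income, using (2) and (3). A round takes time $mn\cdot\mathrm{polylog}(2R/\delta)$.

### 4.2 From One Round to All Equilibria

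A *run with target* $\delta<R$ starts at $q=\mathbf 1$. It performs $T=\lceil\log_2(R/\delta)\rceil$ rounds with radii $R,R/2,R/4,\dots$, each starting from the output of the previous round. Theorems 1 and 2 follow from the next statement, which is proved in Section 5.

**Theorem 5.** *Let $q^*\in Q$ be an equilibrium with $\|q^0-q^*\|\le\delta$. With probability at least $s^{-s}/2$, a round with input $(q^0,\delta)$ returns a point within distance $\delta/2$ of $q^*$.*

## 5 Correctness of the Algorithm

### 5.1 Stability of Rest Points

**Lemma 2.** *Let $\hat q$ be a rest point of a $\mu$-decreasing map $G$, where $\mu>0$. Let $\tilde q$ be a rest point of any map $\tilde G$. Then $\|\hat q-\tilde q\|\le\|G(\tilde q)-\tilde G(\tilde q)\|/\mu$.*

*Proof.* We have $\langle G(\hat q),\hat q-\tilde q\rangle\ge0\ge\langle\tilde G(\tilde q),\hat q-\tilde q\rangle$. Hence

$$\mu\|\hat q-\tilde q\|^2\le\langle G(\tilde q)-G(\hat q),\hat q-\tilde q\rangle\le\langle G(\tilde q)-\tilde G(\tilde q),\hat q-\tilde q\rangle .$$

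Cauchy–Schwarz finishes the proof. ∎

### 5.2 Proof of Theorem 5

Let $y^*=y(q^*)$, and define

$$G^*(q)=\sum_i\omega_if_i(q,y_i^*)-\mathbf 1,\qquad \tilde G(q)=G^*(q)-\eta(q-q^0).$$

Since $G^*(q^*)=0$, the point $q^*$ is a rest point of $G^*$. The map $\tilde G$ is $(1/\Lambda)$-decreasing and Lipschitz. Let $\tilde q$ be its rest point, which does not depend on the random choices of the round. By Lemma 2,

$$\|\tilde q-q^*\|\le\Lambda\eta\|q^*-q^0\|\le\delta/8. \tag{6}$$

We need one property of the sample.

**Property 2.** *With probability at least $s^{-s}/2$, we have $\|G(\tilde q)-\tilde G(\tilde q)\|\le3\delta/(128\Lambda)$.*

*Proof of Theorem 5.* When this inequality holds, Lemma 2 places the rest point of $G$ within $3\delta/16$ of $\tilde q$. Adding (6) and the error of step 4, the returned point is within $7\delta/16$ of $q^*$. The remaining $\delta/16$ absorbs the errors of bisection. Indeed, by Lemma 2, an error of $\eta\delta/16$ in $G$ moves its rest point by at most $\delta/16$. ∎

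*Proof of Property 2.* Let $Z_i=f_i(\tilde q,y_i^*)-f_i(q^0,y_i^0)$. Then

$$G(\tilde q)-\tilde G(\tilde q)=\Big(\frac1s\sum_tZ_{i_t}-\sum_i\omega_iZ_i\Big)+\frac1s\sum_t\Big(f_{i_t}(\tilde q,\hat y_t)-f_{i_t}(\tilde q,y^*_{i_t})\Big). \tag{7}$$

By (6), $\|\tilde q-q^0\|\le2\delta$. By Property 1, $\|y^*-y^0\|_\omega\le\Lambda\delta$, and so

$$\sum_i\omega_i\|Z_i\|^2\le2\Lambda^2(4\delta^2+\Lambda^2\delta^2)\le10\Lambda^4\delta^2 .$$

The first term of (7) is an average of $s$ independent vectors of mean zero. Its expected squared norm is therefore at most $10\Lambda^4\delta^2/s$. By Markov's inequality, its norm exceeds $\delta/(64\Lambda)$ with probability at most $40960\Lambda^6/s<1/4$.

Markov's inequality also shows that a sampled trader has $|y_i^*-y_i^0|>2\sqrt s\,\Lambda\delta$ with probability at most $1/(4s)$. So with probability at least $1/2$, the first term of (7) has norm at most $\delta/(64\Lambda)$ and all sampled traders satisfy

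$$|y^*_{i_t}-y^0_{i_t}|\le2\sqrt s\,\Lambda\delta=\frac s4\cdot\frac{\delta}{64\Lambda^2}.$$

Fix such a sample. For each $t$, at least one of the $s/2+1\le s$ values of $k_t$ gives $|\hat y_t-y^*_{i_t}|\le\delta/(128\Lambda^2)$. Clipping preserves this because $y^*_{i_t}\in[-Y,Y]$. With probability at least $s^{-s}$, all the guesses are this accurate. The second term of (7) then has norm at most $\delta/(128\Lambda)$. ∎

### 5.3 Proof of Theorem 1

Let $d_0=1+s\log_2s$ and $N=(2R/\delta)^{d_0}$. For each equilibrium $q^*\in Q$ we have $\|\mathbf 1-q^*\|\le R$. Applying Theorem 5 to each round, a run with target $\delta$ ends within $\delta$ of $q^*$ with probability at least $2^{-d_0T}\ge1/N$.

The distribution of a run does not depend on $q^*$. For equilibria at pairwise distances greater than $2\delta$, these events are disjoint, so there are at most $N$ such equilibria. Take a maximal family of them. The balls of radius $2\delta$ around its members cover all equilibria in $Q$.

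Perform $\lceil N\ln(4N)\rceil$ independent runs. With probability at least $3/4$, every member of the family is within $\delta$ of an output. Every equilibrium in $Q$ is then within $3\delta$ of an output.

Take $\delta=\epsilon/(12\Lambda^2)$. By (5), an output within $3\delta$ of an equilibrium has $\|X(q)-\mathbf 1\|\le\epsilon/2$. We evaluate this norm at every output to within $\epsilon/4$, and discard the output if the estimate exceeds $3\epsilon/4$.

Since $\epsilon\le1/2$, all constant and logarithmic factors can be absorbed into $\epsilon^{-d}$ with $d=O(d_0\log(2R\Lambda))$. For fixed $\Gamma$, this is polynomial in $K$ and $R$. ∎

### 5.4 Proof of Theorem 2

By Lemma 1 we can compute reference prices for which the market is conditioned and $Q$ contains an equilibrium. It remains to control each good separately.

**Lemma 3.** *In a regular market, given $q\in Q$ and $\delta$, we can compute $q'\in Q$ in time $mn\cdot\mathrm{polylog}(2R/\delta)$ with the following property. If $\|q-q^*\|\le\delta$ for an equilibrium $q^*\in Q$, then*

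$$\|q'-q^*\|_\infty\le3\Lambda^3\delta\qquad\text{and}\qquad\|X(q')-\mathbf 1\|_\infty\le6\Lambda^5\delta .$$

*Proof.* By separability, $f_{ij}$ depends only on $q_j$ and $y$. Its elasticity in $e^yq_j$ lies in $[-\Gamma,-1/\Gamma]$. Property 1 therefore gives $|\partial f_{ij}/\partial y|\le\Lambda$ and $1/\Lambda\le-\partial f_{ij}/\partial q_j\le\Lambda$.

Let $\psi_j(t)=\sum_i\omega_if_{ij}(t,y_i(q))-1$. This function decreases at rate at least $1/\Lambda$. Use bisection to find $q'_j\in[1,R]$ within $\delta$ of the minimizer of $|\psi_j|$ on $[1,R]$. Since $q^*$ is an equilibrium,

$$|\psi_j(q^*_j)|\le\Lambda\sum_i\omega_i|y_i(q)-y_i(q^*)|\le\Lambda^2\delta .$$

The same bound holds at the minimizer, which is thus within $2\Lambda^3\delta$ of $q_j^*$. This proves the first inequality. The second follows from the derivative bounds and the sup-norm bound in part 4 of Property 1. ∎

Now repeat runs with target $\delta=\epsilon/(12\Lambda^5)$. Apply Lemma 3 to each output, and stop when the result is verified to be an $\epsilon$-approximate equilibrium. A successful run has error at most $\epsilon/2$, so it passes the test. The expected number of runs is at most $(2R/\delta)^{d_0}$. This proves Theorem 2. ∎

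## 6 High Precision for CES Markets

We prove Theorem 3 by locating an equilibrium to constant precision and then reducing to a constant number of variables. We take $\pi$ proportional to $(a_{1j})_j$, as Lemma 1 allows. The letter $C$ denotes constants that depend only on $\Gamma$ and $K$ and may change from line to line.

We use a theorem of Renegar [Ren92]. Consider a system of polynomial inequalities with rational coefficients, in a fixed number of variables confined to a box. One can decide whether it has a solution, and if so find a rational point within $2^{-L}$ of one. The time is polynomial in $L$, the degrees and the size of the system.

### 6.1 Reduction to a Constant Number of Variables

In a CES market, $f_{ij}(q,y)=c_{ij}(e^yq_j)^{-\sigma_i}$ with $c_{ij}\in[1/C,C]$. For $z=(q,y)\in\mathbb R^n\times\mathbb R^m$, define $F(z)\in\mathbb R^n\times\mathbb R^m$ by

$$F(z)=\Big(\sum_i\omega_if_i(q,y_i)-\mathbf 1,\ \ \big(\langle q,f_i(q,y_i)\rangle-\langle q,w_i\rangle/\omega_i\big)_{i\in[m]}\Big).$$

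An equilibrium $q^*\in Q$ gives a zero $z^*=(q^*,y(q^*))$ of $F$.

Let $\rho_0>0$ be a small constant, fixed below. Constant precision needs only a constant number of rounds, and each round has at most $(ms)^s$ random choices. Enumerate all choices and apply Lemma 3. This produces, in deterministic polynomial time, a list of rational points $z^0\in Q\times[-Y,Y]^m$. At least one of them satisfies $\|z^0-z^*\|_\infty\le\rho_0$ for some such $z^*$. We process each $z^0$ in turn.

The map $h\mapsto F(z^0+h)$ is holomorphic and bounded by $C$ in sup norm for complex $h$ with $\|h\|_\infty\le1/2$. Write

$$F(z^0+h)=F(z^0)+Jh+\mathcal E(h).$$

By Cauchy's estimates, for $\rho\le1/8$ the remainder $\mathcal E$ is $C\rho$-Lipschitz on the sup-norm ball of radius $\rho$, and $\mathcal E(0)=0$. For $h=(h_1,h_2)$, differentiation gives

$$Jh=(-D_1h_1-Mh_2,\ \ Eh_1-D_2h_2).$$

Here $D_1$ and $D_2$ are diagonal with entries in $[1/C,C]$, and

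$$(Mh_2)_j=\sum_i\omega_i\sigma_if_{ij}h_{2,i},\qquad (Eh_1)_i=\big\langle h_1,(1-\sigma_i)f_i-w_i/\omega_i\big\rangle .$$

The operator $E$ has norm at most $C$ in sup norm. By (4), it also has norm at most $C$ from $\|\cdot\|$ to $\|\cdot\|_\omega$.

Since $\sigma_if_{ij}\le C$, we have $\|Mh_2\|_\infty\le C\|h_2\|_\omega$, and $M$ has Hilbert–Schmidt norm at most $C$ from $\|\cdot\|_\omega$ to $\|\cdot\|$. So for any constant $\tau>0$, only a constant number $\nu$ of its singular values can exceed $\tau/2$. An approximate singular value decomposition gives a rational matrix $V:\mathbb R^\nu\to\mathbb R^m$ with

$$\|V\|\le2\qquad\text{and}\qquad\|M'\|\le\tau,\quad\text{where }M'=M(I-VV^*).$$

The adjoint $V^*$ is taken with respect to $\|\cdot\|_\omega$. We pad $V$ with zero columns if necessary. Let $J_0$ be $J$ with $M'$ in place of $M$.

**Lemma 4.** *For a small enough constant $\tau$, the matrix $J_0$ is invertible and $\|J_0^{-1}\|_{\infty\to\infty}\le C$.*

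*Proof.* The equation $J_0h=(\alpha,\beta)$ reads

$$h_2=D_2^{-1}(Eh_1-\beta),\qquad h_1=-D_1^{-1}(\alpha+M'h_2).$$

Choose $\tau$ so that $D_1^{-1}M'D_2^{-1}E$ has norm at most $1/2$ in $\|\cdot\|$. There is then a unique solution, and $\|h_1\|+\|h_2\|_\omega\le C\|(\alpha,\beta)\|_\infty$. Since $\|M'h_2\|_\infty\le C\|h_2\|_\omega$, the second equation bounds $\|h_1\|_\infty$. The first then bounds $\|h_2\|_\infty$. ∎

For a parameter $\xi\in\mathbb C^\nu$, consider the equation

$$F(z^0+h)+\big(MV(V^*h_2-\xi),\,0\big)=0. \tag{8}$$

It is equivalent to $h=\Phi_\xi(h)$, where

$$\Phi_\xi(h)=J_0^{-1}\big[(MV\xi,0)-F(z^0)-\mathcal E(h)\big].$$

Choose a constant $\rho\le1/8$ so that $\Phi_\xi$ is $(1/2)$-Lipschitz on the sup-norm ball of radius $\rho$. Then choose a constant $\rho'>0$ so that $\|\Phi_\xi(0)\|_\infty\le\rho/2$ whenever $\|\xi\|_\infty\le\rho'$ and $\|F(z^0)\|_\infty\le\rho'$. We discard $z^0$ unless the last inequality is verified.

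For $\|\xi\|_\infty\le\rho'$, equation (8) now has a unique solution $h(\xi)$ in the ball. It is a uniform limit of the iterates of $\Phi_\xi$. Hence it is holomorphic in $\xi$, real for real $\xi$, and computable to $L$ bits in polynomial time at rational $\xi$. Put

$$g(\xi)=V^*h_2(\xi)-\xi .$$

Then $\|g\|_\infty\le C$, and (8) gives

$$\|F(z^0+h(\xi))\|_\infty\le C\|g(\xi)\|_\infty. \tag{9}$$

Let $\theta=2^{-\nu-1}$ and $U=[-\theta\rho',\theta\rho']^\nu$. Fix $\rho_0\le\min(\rho,\theta\rho'/2)$ so small that $\|z^0-z^*\|_\infty\le\rho_0$ implies $\|F(z^0)\|_\infty\le\rho'/2$.

For such a $z^0$, let $h^*=z^*-z^0$ and $\xi^*=V^*h_2^*$. Then $\xi^*\in U$, and $h^*$ solves (8) with parameter $\xi^*$. By uniqueness $h(\xi^*)=h^*$, so $g(\xi^*)=0$.

### 6.2 Proof of Theorem 3

By Cauchy's estimates on complex lines through $0$, the Taylor polynomial of $g$ of degree $L$ has error at most $C\theta^L$ on $U$.

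Interpolation at $L+1$ equally spaced points of an interval has sup norm at most $2^L$, because the $k$th Lagrange polynomial is bounded there by $\binom Lk$. Interpolation on the product grid in $U$ therefore has norm at most $2^{\nu L}$, and it reproduces the Taylor polynomial.

Evaluate $g$ on this grid with error at most $\theta^L$, and let $\hat g$ be the interpolating polynomial map. On $U$,

$$\|\hat g-g\|_\infty\le C\,2^{\nu L}\theta^L=C_1 2^{-L}$$

for a constant $C_1$. Apply Renegar's algorithm to the system $\xi\in U$, $\|\hat g(\xi)\|_\infty\le C_12^{-L}$. For at least one $z^0$ this system is feasible, since $\xi^*$ solves it.

Whenever the system is feasible, the algorithm returns a point near a solution, and we clip that point to $U$. Since $g$ is $C$-Lipschitz on $U$, the result $\xi$ satisfies $\|g(\xi)\|_\infty\le C2^{-L}$. By (9), a rational approximation $(q,y)$ of $z^0+h(\xi)$ satisfies $\|F(q,y)\|_\infty\le C2^{-L}$.

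The second block of $F$ shows that each bundle $\omega_if_i(q,y_i)$ costs the trader's income up to a factor $1\pm C2^{-L}$. CES demand is proportional to income, so her optimal bundle is this bundle times such a factor. The first block then gives $\|X(q)-\mathbf 1\|_\infty\le C2^{-L}$. Taking $L=\log_2(1/\epsilon)+O(1)$ proves the theorem. ∎

## 7 Hardness without a Bound on Curvature

A pair of mixed strategies is a *$\gamma$-well-supported Nash equilibrium* if every action played with positive probability is within $\gamma$ of a best response. Finding an $N^{-6}$-well-supported equilibrium of an $N\times N$ game with payoffs in $[-1,1]$ is PPAD-hard [CDT06].

*Proof of Theorem 4.* Apply $t\mapsto(t+3)/4$ to the payoffs, obtaining matrices $A,B$ with entries in $[1/2,1]$. Let $n=m=2N$, and let $P$ be the all-ones matrix plus

$$\begin{pmatrix}0&A\\B^T&0\end{pmatrix}.$$

Set $\epsilon=N^{-6}/1000$, $\Gamma=\lceil\epsilon^{-1}\log_2(n/\epsilon)\rceil$ and $\sigma=1/\Gamma$. Trader $k$ owns all of good $k$ and has $r'_{kj}(t)=(P_{jk}/t)^\Gamma$. At uniform prices her demand for good $j$ is proportional to $P_{jk}\in[1,2]$. So the market is $(\Gamma,2)$-regular.

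Let $p$ be an $\epsilon$-approximate equilibrium. Its entries are positive, since otherwise no optimal bundles exist. Scale it so that $\sum_jp_j=1$. Trader $k$ buys $\beta_kP_{jk}p_j^{-\sigma}$ of good $j$, where

$$\beta_k=\frac{p_k}{\sum_jP_{jk}p_j^{1-\sigma}}.$$

Since $1\le\sum_jp_j^{1-\sigma}\le n^\sigma\le2$, we have $p_k/4\le\beta_k\le p_k$. Approximate clearing says that $(P\beta)_j\in[1-\epsilon,1+\epsilon]\cdot p_j^\sigma$.

Obtain $\beta'$ by setting $\beta_k$ to zero whenever $p_k<\epsilon/n$. This removes total weight at most $\epsilon$. Since $(\epsilon/n)^\sigma\ge1-\epsilon$, all entries of $P\beta'$ are at most $1+\epsilon$, and those on the support of $\beta'$ are at least $1-4\epsilon$.

Write $\beta'=(x,y)$. On the support of $\beta'$, each entry of $(Ay,B^Tx)$ is within $5\epsilon$ of the largest of its $2N$ entries. Also $\|x\|_1+\|y\|_1\ge1/5$.

Suppose $\|x\|_1\ge1/10$; the other case is symmetric. All entries of $B^Tx$ are then at least $1/20$. So some entry of $Ay$ is at least $1/20-5\epsilon$, and $\|y\|_1\ge1/40$.

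Normalizing $x$ and $y$ gives a $200\epsilon$-well-supported equilibrium of $(A,B)$. It is an $800\epsilon$-well-supported equilibrium of the original game. As $800\epsilon<N^{-6}$, it suffices to compute $\beta$ to polynomial relative precision. ∎

## References

[AD54] K. Arrow and G. Debreu. Existence of an equilibrium for a competitive economy. *Econometrica*, 1954.

[AKK99] S. Arora, D. Karger and M. Karpinski. Polynomial time approximation schemes for dense instances of NP-hard problems. *JCSS*, 1999.

[CDDT09] X. Chen, D. Dai, Y. Du and S.-H. Teng. Settling the complexity of Arrow-Debreu equilibria in markets with additively separable utilities. *FOCS*, 2009.

[CDT06] X. Chen, X. Deng and S.-H. Teng. Sparse games are hard. *WINE*, 2006.

[CMPV05] B. Codenotti, B. McCune, S. Penumatcha and K. Varadarajan. Market equilibrium for CES exchange economies: existence, multiplicity, and computation. *FSTTCS*, 2005.

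[CPV05] B. Codenotti, S. Pemmaraju and K. Varadarajan. On the polynomial time computation of equilibria for certain exchange economies. *SODA*, 2005.

[CPY17] X. Chen, D. Paparas and M. Yannakakis. The complexity of non-monotone markets. *JACM*, 2017.

[CSVY06] B. Codenotti, A. Saberi, K. Varadarajan and Y. Ye. Leontief economies encode nonzero sum two-player games. *SODA*, 2006.

[CT09] X. Chen and S.-H. Teng. Spending is not easier than trading. *ISAAC*, 2009.

[DFHM24] A. Deligkas, J. Fearnley, A. Hollender and T. Melissourgos. Constant inapproximability for Fisher markets. *EC*, 2024.

[DGHS24] C. Daskalakis, N. Golowich, N. Haghtalab and A. Shetty. Smooth Nash equilibria: algorithms and complexity. *ITCS*, 2024.

[DK08] N. Devanur and R. Kannan. Market equilibria in polynomial time for fixed number of goods or agents. *FOCS*, 2008.

[DP09] C. Daskalakis and C. Papadimitriou. On oblivious PTAS's for Nash equilibrium. *STOC*, 2009.

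[GCGG25] D. Goktas, K. Chura, A. E. Guneri and A. Greenwald. Tractable general equilibrium. arXiv:2502.11449.

[GHT26] P. Goldberg, A. Hollender and G. Tyrovolas. Strengthening the constant inapproximability of Fisher markets. arXiv:2612.38021.

[Gje96] S. Gjerstad. Multiple equilibria in exchange economies with homothetic, nearly identical preferences. Discussion paper, University of Minnesota, 1996.

[GTV22] J. Garg, Y. Tao and L. Végh. Approximating equilibrium under constrained piecewise linear concave utilities with applications to matching markets. *SODA*, 2022.

[HE26] Hilbert elasticity. arXiv:2612.40982.

[HT07] L.-S. Huang and S.-H. Teng. On the approximation and smoothed complexity of Leontief market equilibria. *FAW*, 2007.

[Jai07] K. Jain. A polynomial time algorithm for computing an Arrow-Debreu market equilibrium for linear utilities. *SICOMP*, 2007.

[JZ13] R. Johnson and T. Zhang. Accelerating stochastic gradient descent using predictive variance reduction. *NeurIPS*, 2013.

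[KLR22] F. Koehler, H. Lee and A. Risteski. Sampling approximately low-rank Ising models: MCMC meets variational methods. *COLT*, 2022.

[Mal76] J. Mallet-Paret. Negatively invariant sets of compact maps and an extension of a theorem of Cartwright. *J. Differential Equations*, 1976.

[Mas77] A. Mas-Colell. On the equilibrium price set of an exchange economy. *J. Mathematical Economics*, 1977.

[Neg60] T. Negishi. Welfare economics and existence of an equilibrium for a competitive economy. *Metroeconomica*, 1960.

[Ren92] J. Renegar. On the computational complexity of approximating solutions for real algebraic formulae. *SICOMP*, 1992.

[Rub18] A. Rubinstein. Inapproximability of Nash equilibrium. *SICOMP*, 2018.

[Vaz07] V. Vazirani. Combinatorial algorithms for market equilibria. In *Algorithmic Game Theory*, Cambridge University Press, 2007.

[Viv87] X. Vives. Small income effects: a Marshallian theory of consumer surplus and downward sloping demand. *Review of Economic Studies*, 1987.

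[VY11] V. Vazirani and M. Yannakakis. Market equilibrium under separable, piecewise-linear, concave utilities. *JACM*, 2011.

[Wan26] X. Wang. Equilibrium stability and uniqueness with a large number of commodities and patient consumers. arXiv:2605.02817.

## A Proof of Lemma 1

Scale $\pi$ so that its entries sum to $1$. By condition 1 of Definition 2, $r'_{ij}$ is a decreasing bijection of $(0,\infty)$. Put $\phi_{ij}(t)=(r'_{ij})^{-1}(t\pi_j)$, whose elasticity lies in $[-\Gamma,-1/\Gamma]$.

At positive prices $q$, the optimal bundle has $x_j=\phi_{ij}(\lambda q_j)$, where $\lambda$ is determined continuously by the budget. Condition 2 says that $\phi_{ij}(t)\le K\phi_{ik}(t)$ for all $t>0$.

*Conditioning.* For $q\in Q$,

$$\phi_{ij}(\lambda q_j)\le K\phi_{ik}(\lambda q_j)\le KR^\Gamma\phi_{ik}(\lambda q_k).$$

This is balance with constant $K^{1+\Gamma^2}$. The curvature condition is condition 1, and density is immediate.

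*Location of equilibria.* Equilibrium prices are positive, since all utilities are strictly increasing on the positive orthant. If $q_j\ge Rq_k$, then for every trader

$$\phi_{ij}(\lambda q_j)\le K(q_j/q_k)^{-1/\Gamma}\phi_{ik}(\lambda q_k)\le\phi_{ik}(\lambda q_k).$$

Hence $X_j(q)\le X_k(q)$, and the inequality is strict if $q_j>Rq_k$. So every equilibrium has a multiple in $Q$.

*Existence.* By Brouwer's theorem, $q\mapsto\Pi(q+X(q)-\mathbf 1)$ has a fixed point $q\in Q$. There, $X_j>1$ implies $q_j=R$, and $X_k<1$ implies $q_k=1$. Budgets are exhausted, so $\langle q,X(q)-\mathbf 1\rangle=0$. If $q$ were not an equilibrium, goods of both kinds would exist. This contradicts $X_j\le X_k$.

*Reference prices.* At prices $\pi$, choose the income of trader 1 so that her smallest purchase is $1$. Then all $x_j\in[1,K]$ and $r'_{1j}(x_j)=\lambda\pi_j$. Condition 1 gives $r'_{1j}(1)/(\lambda\pi_j)\in[1,K^\Gamma]$. So $\nabla u_1(\mathbf 1)$ is a multiple of a price vector with $q\in Q$. At these prices all optimal bundles are balanced with constant $K^{1+\Gamma^2}$, as shown above. ∎
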